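\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newcommand{\g}{\mathfrak g}\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}\newcommand{\el}{\mathfrak l}\newcommand{\z}{\mathfrak z}
\newcommand{\ce}{\mathfrak c}\newcommand{\te}{\mathfrak t}\newcommand{\be}{\mathfrak b}
\newcommand{\bbk}{\Bbbk}\newcommand{\cA}{\mathcal A}\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}\newcommand{\bP}{\mathbf P}\newcommand{\ks}{\mathsf k}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Supp}{\operatorname{Supp}}\newcommand{\trdeg}{\operatorname{tr.deg}}
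\newcommand{\pa}{\partial}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Parabolic contractions with a polynomial algebra\\ of symmetric invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $\g$ be a simple Lie algebra of rank $l$ with adjoint group $G$, and let $P\subset G$ be a parabolic subgroup with Lie algebra $\p=\el\oplus\n$. The \emph{parabolic contraction} of $\g$ is the Lie algebra $\q=\p\ltimes(\g/\p)^a$, in which $\g/\p$ is an abelian ideal. Write $Q$ for the corresponding connected group. Our subject is the algebra $\cS(\q)^Q=\bbk[\q^*]^Q$.

Its study for arbitrary $\p$ was begun by Panyushev and Yakimova \cite{PY}. Basic invariants $\cF_1,\dots,\cF_l$ of $\g$ have highest components $\cF_i^\bullet\in\cS(\q)^Q$, and these restrict to elements ${}^e\cF_i\in\cS(\g_e)^{P_e}$, where $e\in\n$ is a Richardson element. The main theorem of \cite{PY} says that if the ${}^e\cF_i$ are algebraically independent \emph{and} generate $\cS(\g_e)^{P_e}$, then the $\cF_i^\bullet$ freely generate $\cS(\q)^Q$. It is applied there to types $A$ and $C$, to certain parabolics in type $B$, and to minimal parabolics.

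A few negative results have appeared since. For $(\g,\el)$ of type $(E_6,D_5)$ or $(E_7,E_6)$, the algebra $\q$ is a $\mathbb Z_2$-contraction, and Yakimova showed that $\cS(\q)^Q$ is not polynomial \cite{Y}. Charbonnel and Moreau found that $\cS(\g_e)^{\g_e}$ is not polynomial for the partition $(3^2,2^4)$ in $\mathfrak{so}_{14}$ \cite{CM}, which is the Richardson orbit for $\el=\mathfrak{gl}_1\oplus\mathfrak{gl}_6$. Semi-invariants of $\q$ in types $A$ and $C$ are treated in \cite{Ph}.

In this article, we decide the question of polynomiality for every parabolic contraction.

\begin{main}
Up to isomorphism, the bi-graded algebra $\cS(\q)^Q$ depends only on the conjugacy class of\/ $\el$. It fails to be a polynomial algebra in exactly the following cases.
\begin{itemize}
\item[$(D_l)$] $\el=\mathfrak{gl}_{n_1}\oplus\dots\oplus\mathfrak{gl}_{n_s}\oplus\mathfrak{so}_{2m}$ with $n_1\le\dots\le n_s$, and there is an odd $k$ such that $n_0<k<k+2<n_s$ and $k,k+2\notin\{n_1,\dots,n_s\}$. Here $n_0=2m$ if $m>0$, and $n_0=n_1$ if $m=0$.
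\item[$(E_6)$] $\el$ is of type $A_4$, $D_4$, $D_5$.
\item[$(E_7)$] $\el$ is of type $D_4$, $D_4{+}A_1$, $D_5$, $D_5{+}A_1$, $E_6$.
\item[$(E_8)$] $\el$ is of type $D_4$, $D_4{+}A_1$, $D_5$, $D_5{+}A_1$, $D_5{+}A_2$, $D_6$, $D_7$, $E_6$, $E_6{+}A_1$, $E_7$.
\end{itemize}
\end{main}

In particular, there are no exceptions in types $B$ and $F_4$. In type $B$, the $\cF_i^\bullet$ obtained from the characteristic polynomial are free generators for every $\p$ (Theorem~\ref{ABC}). In all types, algebraic independence of the ${}^e\cF_i$ is by itself enough for polynomiality, and $\cS(\q)^Q\simeq\cS(\g_e)^{P_e}$ without any hypothesis (Section~\ref{s6}). We do not address finite generation in the non-polynomial cases.

The idea is to recover $\cS(\q)^Q$ from the map $\n+t\g[[t]]\to(\g/\!\!/G)[[t]]$, and then to replace $\g$ by a much smaller space over $\g/\!\!/G$, which we call a model (Sections~\ref{s1} and~\ref{s2}). In type $E$, models come from the equations of the simple surface singularities. They present $\cS(\q)^Q$ as the kernel of at most seven explicit derivations, and all calculations can be done by hand.

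The above map is known as the local parabolic Hitchin map. Its image was found by Baraglia and Kamgarpour for the classical types and $G_2$ \cite{BK}; see also \cite{BDDP} for type $D$. The perfect squares occurring there underlie our model in type $D$. For type $E$, constraints on the image are tabulated in the physics literature \cite{CDT}. These tables and Tate's algorithm for elliptic fibrations suggested our choice of models, but they are not used in the proofs. The use of affine flag varieties to study such maps goes back to Kazhdan and Lusztig \cite{KL}.

\medskip\noindent
{\sl Main notation.}

-- We identify $\g$ with $\g^*$. The quotient map is $\chi:\g\to\ce=\g/\!\!/G$, basic invariants are viewed as coordinates $c_1,\dots,c_l$ on $\ce$, and $\ks:\ce\to\g$ is a Kostant section.

-- $L$ is the Levi subgroup, $\z$ is the centre of $\el$, and $T\subset L$ is a maximal torus. The root systems are $\Delta_L\subset\Delta$ and the Weyl groups are $W_L\subset W$. We write $\ce_L$, $\ks_L$ for the analogues of $\ce$, $\ks$.

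-- $d_1,\dots,d_l$ are the degrees of the basic invariants of $\el$. We set $\delta_L=\sum d_i$ and $H_L=\prod_i\prod_{j\ge d_i}(1-\tau^j)^{-1}$.

-- Simple roots are numbered as in Bourbaki.

\section{Invariants and spaces of arcs}\label{s1}

\noindent
Let $X$ be an affine space with coordinates $a_1,\dots,a_N$ of positive degrees, and let $\phi:X\to\ce$ be a dominant homogeneous morphism. For $\nu\in\mathbb Z_{\ge0}^N$, let $X_\nu$ be the space of arcs
\[
a_i(t)=\textstyle\sum_{j\ge\nu_i}a_{i,j}t^j .
\]
The ring $\bbk[X_\nu]=\bbk[a_{i,j}]$ is bi-graded: $a_{i,j}$ has \emph{degree} $\deg a_i$ and \emph{order} $j$. Poincar\'e series refer to the order. We identify $R=\bbk[X]$ with the subring generated by the $a_{i,\nu_i}$. Write $c_i(\phi(a(t)))=\sum_jc_{i,j}t^j$ and set
\[
\cA(X_\nu)=\{a\in\bbk[X_\nu]\mid a\text{ is algebraic over }\bbk[c_{i,j}]\},\qquad \cY(X_\nu)=\cA(X_\nu)\cap R .
\]
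Let $K=\bbk(X_\nu)$. The derivations $\bbk[X_\nu]\to K$ form the $K[[t]]$-module $\Lambda=\bigoplus_it^{\nu_i}K[[t]]\,\pa/\pa a_i$. Let $\delta(X_\nu)$ be the colength of the image of $d\phi:\Lambda\to K[[t]]^l$. Then
\begin{equation}\label{trdeg}
\trdeg\bbk[c_{i,j}\mid j<n]=ln-\delta(X_\nu)\quad\text{for }n\gg0 .
\end{equation}

An integer $\nu(\xi)$ is \emph{admissible} for a vector field $\xi$ on $X$ if $\xi$ lowers the order in $R$ by at most $\nu(\xi)$. We then write $\bar\xi$ for the component of $\xi$ that lowers it by exactly $\nu(\xi)$. For $j\ge\nu(\xi)$, the rule $a_i(t)\mapsto t^j(\xi a_i)(a(t))$ defines a derivation $t^j\xi$ of $\bbk[X_\nu]$.

\begin{lm}\label{arcs}
{\sf (i)} An isomorphism $\cA(X_\nu)\to\cA(X'_{\nu'})$ that preserves all $c_{i,j}$ is bi-graded and takes $\cY(X_\nu)$ onto $\cY(X'_{\nu'})$.

{\sf (ii)} Let $\xi_k$ be vector fields tangent to the fibres of $\phi$, with admissible $\nu(\xi_k)$. Suppose that the $\bar\xi_k$ span a space of dimension $N-l$ at a generic point. Then $\cA(X_\nu)$ is the common kernel of all $t^j\xi_k$, $j\ge\nu(\xi_k)$, and $\cY(X_\nu)$ is the common kernel of the $\bar\xi_k$ in $R$. Moreover, $\trdeg\cY(X_\nu)=l$.
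\end{lm}
\begin{proof}
(i) The two Euler derivations extend uniquely from $\bbk[c_{i,j}]$ to an algebraic extension, which gives the first claim. Define a $K$-linear operator on $\Omega_{K/\bbk}$ by $\Theta(da_{i,j})=da_{i,j-1}$, where $a_{i,\nu_i-1}=0$. A polynomial $a$ lies in $R$ if and only if $\Theta(da)=0$. By the chain rule, $\Theta(dc_{i,j})=dc_{i,j-1}$. For $a\in\cA(X_\nu)$, the form $da$ is a combination of the $dc_{i,j}$ over the fraction field of $\cA(X_\nu)$. Hence the isomorphism preserves the condition $\Theta(da)=0$.

(ii) The kernel of $d\phi$ in $\Lambda$ has rank $N-l$. It contains the elements $t^{\nu(\xi_k)}\xi_k$, whose images in $\Lambda/t\Lambda$ span a space of dimension $N-l$. So they generate this kernel. A function is algebraic over $\bbk[c_{i,j}]$ exactly when it is killed by $\ker d\phi$. On $R$, the derivation $t^{\nu(\xi)}\xi$ acts as $\bar\xi$, and $t\Lambda$ acts as zero. This proves both descriptions and the bound $\trdeg\cY\le l$. Finally, the components of lowest order of the elements of $\phi^*\bbk[\ce]$ lie in $\cY$, and they span a subalgebra that has the same dimension as $\bbk[\ce]$ in each degree.
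\end{proof}

Take $X=\g$ and $\phi=\chi$, with $\nu=0$ on $\n$ and $\nu=1$ on the opposite parabolic $\p_-$. The space of arcs is $\cN=\n+t\g[[t]]$. It is a module over the preimage $\bP$ of $P$ in $G[[t]]$. The action of $\operatorname{Lie}\bP/t\operatorname{Lie}\bP=\q$ on $\cN/t\cN=\q^*$ is the coadjoint one, and $\q$ has index $l$ \cite[Theorem~3.1]{PY}. So Lemma~\ref{arcs}(ii) applies to the fields $\operatorname{ad}x$, with the integer $0$ for $x\in\p$ and $1$ for $x\in\n_-$. It gives
\begin{equation}\label{YN}
\cA(\cN)=\bbk[\cN]^{\bP},\qquad\cY(\cN)=\cS(\q)^Q .
\end{equation}
Here the order is the degree with respect to $\p$, and $\cF_i^\bullet$ is the first nonzero coefficient $c_{i,j}$.

Fix $\zeta\in\z$ with centraliser $\el$. For a field $K\supset\bbk$, put $Z_\zeta(K)=\chi(\zeta+t\el(K[[t]]))$. The map $\ce_L\to\ce$ is \'etale at $\zeta$, so an arc $c$ with $c(0)=\chi(\zeta)$ lifts uniquely to an arc $c^L$ in $\ce_L$ through $\zeta$. As coordinates $c_i^L$ on $\ce_L$ we take the basic invariants of $\el$ evaluated at $x-\zeta$. Then
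\begin{equation}\label{Zz}
c\in Z_\zeta(K)\iff\ord c_i^L\ge d_i\ \text{ for all }i .
\end{equation}
Equivalently, $c=\chi(\gamma)$ for a Puiseux series $\gamma=\zeta+O(t)$ with values in $\te$. Note that $Z_\zeta$ is defined by conditions on a finite jet, and has codimension $\delta_L$.

\begin{lm}\label{lower}
We have $\delta(\cN)\ge\delta_L$, and the Poincar\'e series of $\cA(\cN)$ is coefficientwise at least $H_L$.
\end{lm}
\begin{proof}
Since $\operatorname{ad}\zeta$ is invertible on $\g/\el$, every element of $\zeta+\cN$ is $\bP$-conjugate to an element of $\zeta+t\el[[t]]$. Thus $\chi(\zeta+\cN)=Z_\zeta$. Replace $\zeta$ with $s\zeta$ and let $s\to0$. The rank of a differential cannot go up in the limit, whence the first claim.

The coefficients $c^L_{i,j}(\zeta+x)$, $j\ge d_i$, are algebraically independent polynomials in $x\in\cN$ of order $j$. They generate an algebra with series $H_L$, whose elements are invariant under the affine action of $\bP$ on $\zeta+\cN$. Their components of top degree are therefore invariant under the linear action on $\cN$, and they span a space with the same series.
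\end{proof}

\begin{df}
A \emph{frame} is a pair $(X,\phi)$, with $\phi$ smooth at $0$, together with homogeneous vector fields $\xi_1,\dots,\xi_{N-l}$ that are tangent to the fibres and linearly independent at $0$. We write $|\xi_k|$ for the amount by which $\xi_k$ lowers the degree. A \emph{weighting of type $L$} consists of integers $\nu_i\ge1$ and admissible integers $\nu(\xi_k)$ such that
\begin{equation}\label{type}
\{\nu_i\}=\{d_1,\dots,d_l\}\sqcup\{\nu(\xi_k)\}\quad\text{as multisets.}
\end{equation}
It is \emph{regular} if the $\bar\xi_k$ are linearly independent at a generic point.
\end{df}

Given such a weighting, choose a bi-graded complement $\Sigma$ in $X_\nu$ to the vectors $t^j\xi_k(0)$, $j\ge\nu(\xi_k)$. By \eqref{type}, the Poincar\'e series of $\bbk[\Sigma]$ is $H_L$.

\begin{lm}\label{upper}
For a weighting of type $L$ we have $\delta(X_\nu)\ge\delta_L$, with equality if and only if it is regular. In that case the restriction $\cA(X_\nu)\to\bbk[\Sigma]$ is injective.
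\end{lm}
\begin{proof}
The map $d\phi:K[[t]]^N\to K[[t]]^l$ is onto, and the $\xi_k$ form a basis of its kernel $\Lambda_0$. Hence $\delta(X_\nu)=\sum\nu_i-\dim\Lambda_0/(\Lambda_0\cap\Lambda)$. The last dimension is at most $\sum\nu(\xi_k)$. Equality means that the $t^{\nu(\xi_k)}\xi_k$ generate a saturated submodule of $\Lambda$, and this is regularity. If $0\ne a\in\cA(X_\nu)$, then the first nonzero Taylor term of $a$ at the origin is killed by the constant fields $t^j\xi_k(0)$. So it does not vanish on $\Sigma$.
\end{proof}

\section{Constructing models of parabolic contractions}\label{s2}

\begin{df}
A \emph{model} for $P$ is a frame with a regular weighting of type $L$ for which there is an isomorphism $\cA(\cN)\simeq\cA(X_\nu)$ preserving all $c_{i,j}$.
\end{df}

For a model, Lemmas~\ref{lower} and~\ref{upper} give $\cA(\cN)\simeq\bbk[\Sigma]$. Lemma~\ref{arcs} and \eqref{YN} give
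\begin{equation}\label{kernel}
\cS(\q)^Q\simeq\cY:=\{a\in R\mid\bar\xi_ka=0\text{ for all }k\}.
\end{equation}

\subsection{Lifting arcs}
Let $K\supset\bbk$ be a field. We call $c\in\ce(K[[t]])$ \emph{liftable} (for $P$) if $\ks(c)$ is conjugate under $G(K((t)))$ to an element of $\z(K)+\cN(K)$. It is essential that $K$ is not extended. The property is preserved by the action of $K^\times$ on $\ce$.

Partial affine flag varieties are ind-projective, and the loop group is Zariski locally trivial over them \cite{F}. Hence, for a discrete valuation ring $O\supset\bbk$ with fraction field $K$,
\begin{equation}\label{proper}
G(K((t)))=G(O((t)))\cdot\bP(K).
\end{equation}
Note also that $\z+\cN$ is $\bP$-stable. By a \emph{perturbation} of $\phi$ we mean a morphism $\tilde\phi:X\to\ce$ whose components differ from those of $\phi$ by terms of lower degree.

\begin{lm}\label{lift}
{\sf (i)} Let $M\supset L$ be the centraliser of some $\zeta'\in\z$. Let $c$ be an arc through $\chi(\zeta')$, and let $c^M$ be its lift to $\ce_M$ through $\zeta'$. Then $\ks(c)$ is $G(K[[t]])$-conjugate to $\ks_M(c^M)$. Hence $c$ is liftable if $c^M$ is liftable for $P\cap M$.

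{\sf (ii)} Every element of $Z_\zeta(K)$ is liftable.

{\sf (iii)} Let $\tilde\phi$ be a perturbation of $\phi$. If $\tilde\phi(a)$ is liftable for all $K$ and all $a\in X_\nu(K)$, then so is $\phi(a)$.
\end{lm}
\begin{proof}
(i) Modulo $t$, both are regular elements of $\g(\bbk)$ with the same invariants. The map $G\times\ce\to\g$, $(g,c)\mapsto\Ad(g)\ks(c)$, is smooth, so Hensel's lemma applies.

(ii) As $G$ is adjoint, there is a cocharacter $\lambda$ equal to $1$ on the simple roots of $L$. By \eqref{Zz}, $\Ad(t^\lambda)\ks_L(c^L)\in\zeta+t\el(K[[t]])$.

(iii) The arc $s\cdot\tilde\phi(s^{-1}\cdot a)$ is defined over $O=K[s]_{(s)}$ and is liftable over $K(s)$. By \eqref{proper}, the conjugating element can be taken in $G(O((t)))$. Now set $s=0$.
\end{proof}

Since $M$ has connected centre, liftability in $M$ can be checked for each simple factor of its adjoint group separately.

\begin{thm}\label{compare}
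Suppose that a frame has a regular weighting of type $L$ and that $\phi(a)$ is liftable for all $K$ and all $a\in X_\nu(K)$. Then it is a model for $P$.
\end{thm}
\begin{proof}
Take $K=\bbk(X_\nu)$, and let $c$ be the image of the generic arc. Since $c(0)=0$, the element $\ks(c)$ is conjugate to some $x\in\cN(K)$. Evaluation at $x$ is a homomorphism $\sigma:\cA(\cN)\to K$ preserving the $c_{i,j}$. We have $\delta(\cN)\ge\delta_L=\delta(X_\nu)$. By \eqref{trdeg}, $\sigma$ is therefore injective on $\bbk[c_{i,j}]$, and hence on its algebraic extension $\cA(\cN)$.

Let $O$ be the localisation of $\bbk[X_\nu]$ at a prime element. By \eqref{proper}, $x$ is $\bP(K)$-conjugate to a point of $\cN(O)$. So $\sigma$ takes values in $O$, by \eqref{YN}. As $\bbk[X_\nu]$ is factorial, $\sigma$ maps $\cA(\cN)$ into $\cA(X_\nu)$. It is graded, as in Lemma~\ref{arcs}(i). Lemmas~\ref{lower} and~\ref{upper} show that it is onto.
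\end{proof}

\subsection{A model for an arbitrary Levi subalgebra}
Let $\rho$ be the half-sum of the positive coroots of $L$. Put $\mu=\rho+\epsilon$, where $\epsilon$ is a small generic real central coweight of $L$. Then $\alpha(\mu)\in\mathbb Z$ only for $\alpha\in\Delta_L$. Choose the positive roots so that $\mu$ is dominant, and let $e_0$ be the sum of the simple root vectors. Kostant's space $X=e_0+\be_-$ is a frame, with $\phi=\chi$ and the fields $\xi_\beta=\operatorname{ad}e_{-\beta}$, $\beta>0$. Give the coordinates on $\g^{-\beta}$, $\beta\ge0$, the weight $\lfloor\beta(\mu)\rfloor+1$, where $\g^0=\te$. The integers $\nu(\xi_\beta)=\lceil\beta(\mu)\rceil$ are admissible.

\begin{thm}\label{exist}
This is a model for every $P$ with Levi subgroup $L$. In particular, $\cS(\q)^Q$ depends only on $L$, and one can speak of models for $L$.
\end{thm}
\begin{proof}
The roots outside $\Delta_L$ contribute equally to both sides of \eqref{type}. What remains is Kostant's relation between the heights of the roots of $L$ and its exponents. So the weighting has type $L$.

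Let $\cN_\mu$ be the closed span of all $t^j\g^\alpha$ with $j+\alpha(\mu)>0$, and let $\bP_\mu$ be the parahoric subgroup attached to $\mu$. Then $X_\nu=(e_0+\be_-((t)))\cap\cN_\mu$. For $x\in\cN_\mu$, successive approximation conjugates $\zeta+x$ into $\zeta+(\cN_\mu\cap\el((t)))=\zeta+\Ad(t^{-\rho})(t\el[[t]])$. Thus the perturbation $x\mapsto\chi(\zeta+x)$ maps $X_\nu$ into $Z_\zeta$. By Lemma~\ref{lift} and Theorem~\ref{compare}, it remains to prove regularity, that is, $\delta(X_\nu)\le\delta_L$.

In the space of $n$-jets, $n\gg0$, the limit of $\tau\cdot Z_\zeta$ as $\tau\to0$ has codimension $\delta_L$. We show that it lies in the image of $X_\nu$. Each of its points is the jet of an arc $c_0=c|_{s=0}$, where $c\in\ce(\bbk[[s]][[t]])$ belongs to $\tau\cdot Z_\zeta(K)$, with $K=\bbk((s))$ and $0\ne\tau\in s\bbk[[s]]$. By Lemma~\ref{lift}(i) and \eqref{Zz}, there is $g\in G(K[[t]])$ with $\Ad(g)^{-1}\ks(c)\in\z(K)+\cN_\mu(K)$. The point $g\bP_\mu$ has a limit $g_0\bP_\mu$ in the projective variety $S=\overline{G[[t]]\bP_\mu/\bP_\mu}$. Since $c_0(0)=0$, we obtain $\Ad(g_0)^{-1}\ks(c_0)\in\cN_\mu$.

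By the Iwasawa decomposition we may take $g_0=uw$, where $u\in U_-((t))$ and $w$ normalises $T$. Put $\mu'=w\mu$, for the affine action of $w$. Then
\begin{equation}\label{iwasawa}
\Ad(u)^{-1}\ks(c_0)\in(e_0+\be_-((t)))\cap\cN_{\mu'} .
\end{equation}
In particular, $\mu'$ is dominant. The point $w\bP_\mu$ is a limit of $T$-translates of $g_0\bP_\mu$, so it lies in $S$. By the description of the Bruhat order, $\mu'$ is obtained from a point of $W\mu$ by reflections in walls separating the current point from an alcove with vertex $0$. Hence $|\mu'|\le|\mu|$.

Now $\mu'$ is $W$-conjugate to $\mu+\lambda$ for a cocharacter $\lambda$. As $\epsilon$ is small, $|\rho+\lambda|\le|\rho|$. The coweight $\rho+\lambda$ takes nonzero integral values on $\Delta_L$. Up to $W_L$, its projection to the span of the coroots of $L$ is therefore $\rho$ plus a dominant coweight. This forces $\rho+\lambda\in W_L\rho$. So $\mu'\in W\mu$, and hence $\mu'=\mu$. By \eqref{iwasawa}, $c_0\in\chi(X_\nu)$.
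\end{proof}

\subsection{Passing to a larger Levi subalgebra}
Let $P\subset P'$ be standard parabolic subgroups, so that $\cN'\subset\cN$. Let $J$ be the set of simple roots outside $L'$. Write $\operatorname{ht}_J\alpha$ for the sum of the $J$-coefficients of a root $\alpha$, and put $\kappa_J=1+\operatorname{ht}_J\theta$, where $\theta$ is the highest root.

Call $\kappa_Ji+\operatorname{ht}_J\alpha$ the \emph{level} of $t^i\g^\alpha$. All levels in $\cN'$ are positive, and a $T$-invariant monomial of order $j$ has total level $\kappa_Jj$. Therefore
\begin{equation}\label{level}
\text{an element of $\cA(\cN)$ of order $j$ and degree $>\kappa_Jj$ vanishes on $\cN'$.}
\end{equation}

\begin{prop}\label{trunc}
Let $(X,\nu)$ be a model for $L$, and let $\kappa>0$. Suppose that those coordinates on $\Sigma$ whose degree exceeds $\kappa$ times their order, viewed in $\cA(\cN)$, vanish on $\cN'$. (This holds for $\kappa=\kappa_J$.) Put
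\[
\nu'_i=\max(\nu_i,\lceil\deg a_i/\kappa\rceil),\qquad\nu'(\xi_k)=\max(\nu(\xi_k),\lceil|\xi_k|/\kappa\rceil).
\]
If $\nu'$ satisfies \eqref{type} for $L'$, then $(X,\nu')$ is a model for $L'$.
\end{prop}
\begin{proof}
The $\nu'(\xi_k)$ are admissible by homogeneity, and $\Sigma'=\Sigma\cap X_{\nu'}$ serves as the complement for $\nu'$. By hypothesis, restriction induces a map $\bbk[\Sigma']\to\bbk[\cN']^{\bP}$. The target equals $\cA(\cN')$, because $\bP'/\bP$ is complete.

There are $ln-\delta_{L'}$ coordinates of order $<n$ on $\Sigma'$, for $n\gg0$. The algebra generated by their images contains the $c_{i,j}$ with $j<n$, and $\delta(\cN')=\delta_{L'}$ by Theorem~\ref{exist}. So the map is injective by \eqref{trdeg}. It is bijective, since both sides have series $H_{L'}$. Counting the $c_{i,j}$ on $\Sigma'\subset X_{\nu'}$ now gives $\delta(X_{\nu'})\le\delta_{L'}$, so $\nu'$ is regular. Finally, the composite of the restrictions $\cA(X_\nu)\to\cA(X_{\nu'})\hookrightarrow\bbk[\Sigma']$ is onto. Hence $\cA(X_{\nu'})\simeq\bbk[\Sigma']\simeq\cA(\cN')$.
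\end{proof}

We call $\nu'$ the \emph{truncation} of $\nu$.

\section{Criteria for polynomiality}\label{s3}

\noindent
Fix a model. After a linear change among fields with equal $|\xi|$ and $\nu(\xi)$, we may assume that the nonzero vectors among the $\bar\xi_k(0)$ are linearly independent. Call $\bar\xi_k$ \emph{singular} if $\bar\xi_k(0)=0$, and let $r$ be the number of singular fields.

Denote the other fields by $\eta_i$. Choose coordinates $b_j$, the \emph{pivots}, such that the square matrix $(\eta_ib_j)$ is invertible at $0$. By homogeneity, it is invertible over $R$. Subtracting $R$-combinations of the $\eta_i$ from the singular fields, we obtain $r$ \emph{reduced} fields that kill the pivots. They still vanish at $0$. Let $R'\subset R$ be their common kernel. All these derivations lower the degree, so they are locally nilpotent.

\begin{prop}\label{pos}
If $R'$ is a polynomial algebra, then so is $\cS(\q)^Q$. This is the case if the reduced fields move at most $r+1$ of the coordinates.
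\end{prop}
\begin{proof}
Normalise the $\eta_i$ so that $\eta_ib_j=\delta_{ij}$. Over $\bbk(X)$, the $\bar\xi_k$ span all derivations that kill $\cY$. The bracket of $\eta_i$ with $\eta_j$, or with a reduced field, kills $\cY$ and the pivots. So it is a $\bbk(X)$-combination of reduced fields. Thus the $\eta_i$ induce commuting locally nilpotent derivations of $R'$, and $R'$ is the polynomial ring in the pivots over $\cY$. As these algebras are positively graded, the first claim follows.

For the second, let $R_0\subset R'$ be generated by $N-r-1$ unmoved coordinates. The ring $R'$ is factorially closed in $R$, being a kernel of locally nilpotent derivations, and it has transcendence degree $1$ over $R_0$. By \cite[\S4]{AEH}, such a subring of a polynomial ring over a factorial ring $R_0$ has the form $R_0[H]$.
\end{proof}

\begin{cor}\label{small}
If at most two of the $d_i$ exceed $2$, then $\cS(\q)^Q$ is a polynomial algebra. This covers all proper parabolic subalgebras in types $F_4$ and $G_2$.
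\end{cor}
\begin{proof}
We may assume that $r>0$. Let $j$ be the least value of $\nu(\xi)$ for a singular field. If $\nu(\xi)=1$, then $\bar\xi(0)=\xi(0)\ne0$; hence $j\ge2$. The reduced fields kill the pivots and all coordinates of order $\le j$. By \eqref{type}, the orders of the non-pivots are the $d_i$ together with the $\nu(\xi)$ of the singular fields. At most $2+(r-1)$ of these exceed $j$.
\end{proof}

Let $C$ be the cokernel of the map $R^N\to R^{N-l}$ with matrix $(\bar\xi_ka_i)$. It is also the cokernel of the matrix of the reduced fields. Its support is the locus where the $\bar\xi_k$ are dependent.

\begin{prop}\label{neg}
{\sf (i)} If $C$ has an associated prime of height $\ge3$, then $\cS(\q)^Q$ is not polynomial.

{\sf (ii)} If $\cF_1^\bullet,\dots,\cF_l^\bullet$ are algebraically independent, then every component of $\Supp C$ is a divisor.
\end{prop}
\begin{proof}
(i) Suppose that $\cY=\bbk[H_1,\dots,H_l]$. The $dH_i$ are independent in codimension one, by the following standard argument (cf.\ \cite{JS}). Let $p$ be a prime factor of $dH_1\wedge\dots\wedge dH_l$. It is fixed by the one-parameter unipotent groups generated by the $\bar\xi_k$, so $p$ is a prime element of $\cY$ and $pR\cap\cY=p\cY$. On the divisor $\{p=0\}$, the map $(H_i)$ thus has generic rank $l-1$. The span of the $dH_i$ also contains the conormal vector $dp$. So this span has dimension $l$ there, a contradiction.

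It follows that the $dH_i$ form a basis of the kernel of $R^N\to R^{N-l}$. Hence $C$ has projective dimension $\le2$. By the Auslander--Buchsbaum formula, its associated primes have height $\le2$.

(ii) Substitute $t^{\nu_i}a_i$ for $a_i$, and rescale the $c_i$ and $\xi_k$ by powers of $t$. This gives a complex $0\to R[t]^l\to R[t]^N\to R[t]^{N-l}\to0$ that is exact for $t\ne0$. At $t=0$, its maps are given by the $d\cF_i^\bullet$, transported by \eqref{kernel}, and by the $\bar\xi_k$. By hypothesis, the first map has full rank in codimension one. As in (i), the last cokernel has projective dimension $\le2$. So the components of its support $\Supp C\times\{0\}$ have codimension $\le2$ in $X\times\mathbb A^1$.
\end{proof}

\section{The classical Lie algebras}\label{s4}

\noindent
Our perturbations come from Newton interpolation. Let $b_1\le\dots\le b_N$ be obtained by merging several \emph{blocks} $\{w_r,2w_r,\dots,n_rw_r\}$, and let $r(k)$ be the block containing the $k$-th entry. Attach a scalar $\zeta_r$ to each block. Put $b_0=0$ and $\pi_k(\lambda)=\prod_{k'>k}(\lambda-\zeta_{r(k')})$. At most $b_k/w_r$ entries of the $r$-th block occur among the first $k$. Therefore
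\begin{equation}\label{newton}
t^{b_k}\pi_k\text{ has weight}\ge n_rw_r\text{ if $t$ has weight $1$ and $\lambda-\zeta_r$ has weight $w_r$.}
\end{equation}

\begin{thm}\label{ABC}
Let $\g$ be of type $A$, $B$ or $C$. Let $\cF_1,\dots,\cF_l$ be the nonconstant coefficients of the characteristic polynomial, ordered by degree, and let $d_1\le\dots\le d_l$. Then every arc with $\ord c_i\ge d_i$ is liftable. The algebra $\cS(\q)^Q$ is freely generated by the $\cF_i^\bullet$, and $\deg_\p\cF_i^\bullet=d_i$.
\end{thm}
\begin{proof}
For $\bigoplus\mathfrak{gl}_{n_r}\subset\mathfrak{gl}_N$, take the blocks $\{1,\dots,n_r\}$ with distinct $\zeta_r$. Perturb $\lambda^N+\sum c_k\lambda^{N-k}$ to $\pi_0+\sum c_k\pi_k$. By \eqref{newton}, the new polynomial has $n_r$ roots of the form $\zeta_r+O(t)$, so it lies in $Z_\zeta$. Lemma~\ref{lift} gives liftability, and this passes to $\mathfrak{sl}_N$.

In types $B$ and $C$, use the variable $\lambda^2$. Attach distinct nonzero scalars $\zeta_r^2$ to the blocks $\{1,\dots,n_r\}$. For the summand $\mathfrak{so}_{2m+1}$ or $\mathfrak{sp}_{2m}$ of $\el$, add the block $\{2,4,\dots,2m\}$ with the scalar $0$. The same argument applies.

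By Theorem~\ref{compare}, $X=\ce$ with $\nu_i=d_i$ and no vector fields is a model. Now use \eqref{kernel}.
\end{proof}

\subsection{A model in type $D$}
Let $\g=\mathfrak{so}_{2l}$ and $\el=\bigoplus\mathfrak{gl}_{n_r}\oplus\mathfrak{so}_{2m}\ne\g$, with $n_1\le\dots\le n_s$. Let $X$ be the space of pairs
\[
A(\lambda)=\textstyle\sum_{k=0}^la_k\lambda^{l-k}\quad(a_0=1),\qquad B(\lambda)=\sum_{k=1}^{l-1}q_k\lambda^{2l-2k}.
\]
Let $\phi(A,B)$ have characteristic polynomial $(-1)^lA(\lambda)A(-\lambda)+B(\lambda)$ and Pfaffian $A(0)$. This is a frame, with the fields
\[
\xi_k=\pa/\pa a_k-2(-1)^k\textstyle\sum_na_{2n-k}\,\pa/\pa q_n,\qquad1\le k\le l-1 .
\]
Let $b_1\le\dots\le b_l$ be the merger of the blocks $\{1,\dots,n_r\}$ and $\{2,4,\dots,2m\}$. Let $b'$ be obtained from $b$ by deleting one entry $2m$ if $m>0$, and one entry $1$ if $m=0$. Put
\[
\nu(a_k)=\lceil b_k/2\rceil,\qquad\nu(q_k)=b'_k,\qquad\nu(\xi_k)=\lceil b'_k/2\rceil .
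\]
Condition \eqref{type} is clear. The function $g(i)=\sum_r\min(n_r,i)$ is concave, and
\[
k_j:=\#\{k\ge1\mid b_k\le2j\}=g(2j)+\min(m,j),\qquad
\#\{k\mid b'_k\le i\}=g(i)+\min(m-1,\lfloor i/2\rfloor)
\]
for $j\ge0$ and $i\ge1$. Let $I=\{j\in\mathbb Z\mid m\le j\le n_s/2\}$. For $j,j'\in I$, write $j\sim j'$ if no $n_r$ lies strictly between $2j$ and $2j'$. Set $x_j=a_{k_j}$ and $y_i=q_{g(i)+m}$.

\begin{lm}\label{Dmodel}
This is a model for $L$. If $k=k_j$ with $j\in I$ and $0<2j<n_s$, then $\bar\xi_k$ is proportional to
\[
D_j=\textstyle\sum_{j'\sim j}x_{j'}\,\pa/\pa y_{j+j'} .
\]
Every other $\bar\xi_k$ contains the term $\pa/\pa a_k$.
\end{lm}
\begin{proof}
Let $k+k'=2n$, $i=\nu(\xi_k)$ and $j'=\lceil b_{k'}/2\rceil$. Then
\[
2n\le g(2i)+\min(m-1,i)+g(2j')+\min(m,j')\le2g(i+j')+\min(2m-1,i+j').
\]
Hence $b'_n\le i+j'$, which is admissibility.

The term $\pa/\pa a_k$ is absent from $\bar\xi_k$ exactly when $\lceil b'_k/2\rceil>\lceil b_k/2\rceil$. This happens for the stated values $k=k_j$, and then $i=j+1$. The term $a_{k'}\,\pa/\pa q_n$ survives if and only if $b'_n>j+j'$, that is,
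\[
k_j+k'\ge2g(j+j')+2\min(m,\lfloor(j+j')/2\rfloor+1).
\]
On the other hand, $k_j+k'\le g(2j)+g(2j')+m+\min(m,j')$. By concavity, survival means that $j'\ge m$, $k'=k_{j'}$, and $g$ is linear between $2j$ and $2j'$. This gives $D_j$.

Call a maximal interval of pairwise related indices a \emph{segment}. Distinct segments share at most an end point. The coefficients of $\sum\epsilon_jD_j$ are those of the polynomials
\begin{equation}\label{segment}
\textstyle\bigl(\sum_{j\in S}\epsilon_j\tau^j\bigr)\bigl(\sum_{j\in S}x_j\tau^j\bigr),\qquad S\text{ a segment}.
\end{equation}
So the weighting is regular.

It remains to perturb $\phi$. The sequence $\lceil b_k/2\rceil$ is the merger of the blocks $\{1,\dots,\lceil n_r/2\rceil\}$, $\{1,\dots,\lfloor n_r/2\rfloor\}$ and $\{1,\dots,m\}$. Attach to them the scalars $\zeta_r$, $-\zeta_r$ and $0$, with the $\zeta_r^2$ distinct and nonzero, and put $\tilde A=\sum a_k\pi_k$. Put $\tilde B=\lambda^2\sum q_k\pi'_k(\lambda^2)$, where $\pi'_k$ is the interpolation polynomial of degree $l-1-k$ for the scalars $\zeta_r^2$, $0$ and the sequence $b'$ (the sequence $b$, if $m=0$). By \eqref{newton}, the perturbed characteristic polynomial has multiplicity $\ge n_r$ at $(\lambda,t)=(\pm\zeta_r,0)$ and $\ge2m$ at $(0,0)$. Thus $\tilde\phi(X_\nu)\subset Z_\zeta$, up to an outer automorphism of $\g$, which is harmless. Apply Lemma~\ref{lift} and Theorem~\ref{compare}.
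\end{proof}

\begin{thm}\label{D}
The Main Theorem holds in type $D$. In the non-polynomial cases, $\Supp C$ has a component of codimension $\ge2$.
\end{thm}
\begin{proof}
Put $j_0=\lfloor n_0/2\rfloor$. If $m=0$, then $x_0=1$, and each $D_j$ with $j\le j_0$ is nonsingular, with pivot $y_j$. All other $D_j$ are singular and already reduced; they involve only indices $\ge j_0$. We have $j\sim j+1$ if and only if $2j+1\notin\{n_r\}$. So condition $(D_l)$ says that $j-1\sim j\sim j+1$ for some $j>j_0$.

Suppose that it fails. Then the singular fields fall into groups involving disjoint sets of variables. A group consists of one field moving at most two coordinates, or of two fields moving three. By the argument of Proposition~\ref{pos}, each group has a polynomial kernel. Hence $R'$ and $\cS(\q)^Q$ are polynomial.

Suppose that $(D_l)$ holds. The module $C$ has a generator $\epsilon_j$ for each singular $D_j$. Its relations are the coefficients of \eqref{segment}, all other $\epsilon_j$ being zero. If some $x_j$ with $j\in S$ is a unit in a localisation, then all $\epsilon_j$ with $j\in S$ vanish there.

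If a segment $S\subset[j_0,\infty)$ has at least three elements, it follows that $(x_j\mid j\in S)$ is a minimal prime of $C$, of height $\ge3$.

Otherwise there are segments $\{j-1,j\}$ and $\{j,j+1\}$ with $j>j_0$. Write $a,b,c$ for $x_{j-1},x_j,x_{j+1}$ and localise at $(a,b,c)$. The module is then generated by $\epsilon_a,\epsilon_b,\epsilon_c$, subject to
\[
a\epsilon_a=a\epsilon_b+b\epsilon_a=b\epsilon_b=b\epsilon_c+c\epsilon_b=c\epsilon_c=0
\]
and possibly to $\epsilon_a=0$, $\epsilon_c=0$, or both. Take the element $ac\,\epsilon_b$, omitting the factor $a$ if $\epsilon_a=0$ is imposed, and the factor $c$ if $\epsilon_c=0$ is imposed. It is killed by $a$, $b$ and $c$. It is nonzero, as one sees from the relations in its multidegree. So $(a,b,c)$ is an associated prime. Locally, the support lies in $\{a=b=0\}\cup\{b=c=0\}$.

In both cases Proposition~\ref{neg}(i) applies.
\end{proof}

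For example, $\cS(\q)^Q$ is polynomial for the partition $(5,3,2,2)$ in $\mathfrak{so}_{12}$, a case left open in \cite{PY}. The smallest exception is $\mathfrak{gl}_1\oplus\mathfrak{gl}_6\subset\mathfrak{so}_{14}$.

\section{Simple singularities and contractions of type $E$}\label{s5}

\noindent
We may assume that $\el\ne\g$. Corollary~\ref{small} handles all $\el$ whose type, after deleting the components $A_1$, is empty, $A_2$, $2A_2$ or $A_3$. There remain $5$, $15$ and $25$ conjugacy classes in $E_6$, $E_7$ and $E_8$. We give a model for each.

\subsection{The frame}
For $l=6,7,8$, respectively, take
\[
f=x^2+y^3+xz^2,\qquad x^2+y^3+yz^3,\qquad x^2+y^3+z^5,
\]
with $\deg(x,y,z)=(6,4,3)$, $(9,6,4)$, $(15,10,6)$. We use two facts due to Brieskorn and Slodowy \cite[\S\S6.5, 8.7]{Sl}, valid in all simply laced types. First, $\ce$ is the graded base of the semiuniversal deformation of the corresponding simple singularity. Second, let $\zeta'\in\te$ have centraliser $M$. Each singular point of the fibre over $\chi(\zeta')$ corresponds to a simple factor $M_1$ of $M$ of the same type. Near this point, the family is induced from the semiuniversal deformation over $\ce_{M_1}$ by the map of formal germs $\ce\simeq\ce_M\to\ce_{M_1}$.

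Let $\mathsf m_1,\dots,\mathsf m_{15}$ be the monomials
\[
1,\ z,\ y,\ z^2,\ x,\ yz,\ z^3,\ y^2,\ xz,\ yz^2,\ z^4,\ xy,\ y^2z,\ xz^2,\ yz^3 .
\]
Let $\cT$ be the space of polynomials $F=f+\sum a_i\mathsf m_i$, where the sum is over the monomials of degree less than $\deg f$. Thus $i\ne15$ for $E_7$, and $i\ne11,14,15$ for $E_6$. The group $U$ of substitutions that change $x,y,z$ by terms of lower degree acts on $\cT$. Realise $\ce$ as a linear slice in $\cT$. The graded map $U\times\ce\to\cT$ is an isomorphism on tangent spaces, hence an isomorphism.

So $\cT$ is a frame. Its fields come from $\pa_x,\pa_y,z\pa_x,\pa_z,y\pa_x,z\pa_y,z^2\pa_x$. For $E_8$, with $\pa_i=\pa/\pa a_i$, they are
{\small\begin{align*}
\xi_1&=a_5\pa_1+a_9\pa_2+a_{12}\pa_3+a_{14}\pa_4+2\pa_5,\\
\xi_2&=a_3\pa_1+a_6\pa_2+2a_8\pa_3+a_{10}\pa_4+a_{12}\pa_5+2a_{13}\pa_6+a_{15}\pa_7+3\pa_8,\\
\xi_3&=a_5\pa_2+a_9\pa_4+a_{12}\pa_6+a_{14}\pa_7+2\pa_9,\\
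\xi_4&=a_2\pa_1+2a_4\pa_2+a_6\pa_3+3a_7\pa_4+a_9\pa_5+2a_{10}\pa_6+4a_{11}\pa_7+a_{13}\pa_8+2a_{14}\pa_9+3a_{15}\pa_{10}+5\pa_{11},\\
\xi_5&=a_5\pa_3+a_9\pa_6+a_{12}\pa_8+a_{14}\pa_{10}+2\pa_{12},\\
\xi_6&=a_3\pa_2+a_6\pa_4+2a_8\pa_6+a_{10}\pa_7+a_{12}\pa_9+2a_{13}\pa_{10}+a_{15}\pa_{11}+3\pa_{13},\\
\xi_7&=a_5\pa_4+a_9\pa_7+a_{12}\pa_{10}+a_{14}\pa_{11}+2\pa_{14}.
\end{align*}}%
For $E_7$, put $a_{15}=1$ and omit $5\pa_{11}$. For $E_6$, put $a_{14}=1$ and $a_{11}=a_{15}=0$, and omit $5\pa_{11}$ and $\xi_7$.

\begin{lm}\label{sing}
Let $\tilde F\in\cT(K[[t]])$, with $f_1=\tilde F|_{t=0}$ defined over $\bbk$. Let $u_1,u_2,u_3,t$ be formal coordinates at the origin with positive weights, $t$ having weight $n$. Suppose that all terms of $\tilde F$ have weight $\ge h$, and that the part $f_0$ of weight $h$ in $f_1$ is a simple singularity of type $\Gamma$ with Coxeter number $h$. Then $\phi(\tilde F)$ is liftable for a Levi subgroup that depends only on $f_1$ and has the following type:
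\begin{itemize}
\item[\sf (a)] $\Gamma$, if $n=1$;
\item[\sf (b)] $A_3{+}A_2$ or $2A_3$, if $n=2$ and $\Gamma=A_6$ or $A_7$, respectively;
\item[\sf (c)] $A_4{+}A_2$, if $n=2$, $\Gamma=A_7$, the $u_i$ have odd weights, and $\tilde F$ has no term $t^4$.
\end{itemize}
\end{lm}
\begin{proof}
Let $\phi(f_1)=\chi(\zeta')$, and let $M_1$ be the factor of $M$ corresponding to the origin. In the other factors we use a Borel subgroup, for which the Kostant section itself lifts every arc through $0$. By Lemma~\ref{lift}(i), it suffices to lift the component $c$ of our arc in $\ce_{M_1}$.

Work over $\bar K$. Terms lying in the Jacobian ideal of $f_0$ can be removed successively by substitutions that do not lower weights. This brings $\tilde F$ to the semiuniversal form $f_0+\sum c'_i(t)m_i$, where $m_i$ has weight $h-\deg c'_i$. Hence $\ord c'_i\ge\deg c'_i/n$. In other words, all roots have order $\ge1/n$ on a Puiseux series $\gamma'$ over $c'$.

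The arcs $c$ and $c'$ induce isomorphic deformations. By versality, the family induced by $c'+\epsilon$, with $\epsilon$ a formal variable in $\ce_{M_1}$, is induced by a map $\Psi(t,\epsilon)$ with $\Psi(t,0)=c$. By semiuniversality, $\pa\Psi/\pa\epsilon$ is invertible. We obtain an automorphism of the formal germ of $\ce_{M_1}$ over $\bar K[[t]]$ that preserves the discriminant and takes $c'$ to $c$. By Abhyankar's lemma and purity, the Cartan subalgebra is the largest cover of this germ ramified only along the discriminant, with indices $\le2$. So the automorphism lifts to it, and the lift permutes the roots up to units. Therefore $\ord c_i\ge\deg c_i/n$ as well. Now (a) follows from Lemma~\ref{lift}(ii), and (b) from Theorem~\ref{ABC} for $M_1$.

In case (c), parity shows that the substitutions create no term $t^4$. Take the normal form $u_1u_2-\det(u_3-\gamma')$. We see that the coefficient of $t^{1/2}$ in $\gamma'$ has determinant zero. The linear part of the lifted automorphism permutes the root hyperplanes of $A_7$, so it is a scalar multiple of a permutation. Hence the determinant component of $c$ has order $\ge5$. Apply Theorem~\ref{ABC} to the blocks $5,3$.
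\end{proof}

Let $X$ be a frame whose map to $\ce$ factors through $\cT$, by $a\mapsto F$. Adding to $F$ terms of lower total degree in $x,y,z$ and the coordinates of $X$ gives a perturbation $\tilde F$. Suppose that $\tilde F$ satisfies Lemma~\ref{sing} on all of $X_\nu$, and that the weighting is regular of the resulting type $L$. Then it is a model, by Lemma~\ref{lift}(iii) and Theorem~\ref{compare}. All models below are obtained in this way or by truncation.

\subsection{Models without vector fields}\label{5a}
Here $X=\ce$, so $\cS(\q)^Q$ is polynomial. The weighting $\nu_i=1$ is a model for $T$, by Theorem~\ref{compare}. Its truncations with $\kappa=\kappa_J$ give five models:
\[
\begin{array}{c|c|c|c|c}
\g&L&J&\kappa_J&\nu\\\hline
E_7&A_3{+}A_2{+}A_1&4&5&1,2,2,2,3,3,4\\
E_7&A_4{+}A_2&5&4&1,2,2,3,3,4,5\\
E_8&A_3{+}A_2{+}A_1&4,8&9&1,1,2,2,2,3,3,4\\
E_8&A_4{+}A_2{+}A_1&4&7&1,2,2,2,3,3,4,5\\
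E_8&A_4{+}A_3&5&6&1,2,2,3,3,4,4,5
\end{array}
\]
Next, in $E_8$, put $u=z^2+y$, $v=yz+x$, $w=zu+2v$ and $g=zw-u^2=yz^2+2xz-y^2$. Then $x^2+y^3=v^2-yg$. The polynomial
\[
\tilde F=x^2+y^3+uw+c_1yw+c_2g+c_3w+c_4v+c_5u+c_6y+c_7z+c_8
\]
is a perturbation of the semiuniversal family. Give the coordinates $(u,w,z)$ the weights $(3,5,1)$. The cofactor of $c_i$ has weight $8-i$, and $f_0=(u+z^3)w-\frac34z^2u^2$ is of type $A_7$. By the three parts of Lemma~\ref{sing}, the weightings
\[
(1,2,3,4,5,6,7,8),\qquad(1,1,2,2,3,3,4,4),\qquad(1,1,2,2,3,3,4,5)
\]
are models for $A_7$, $2A_3$ and $A_4{+}A_2$.

\subsection{Models on $\cT$}\label{5b}
Table~\ref{tab} lists weightings of $\cT$. Always $\nu_{14}=\nu_{15}=1$, and entries for absent coordinates or fields are to be ignored. A row applies to those $\g$ whose column is filled, and that column lists the indices of the singular fields. Condition \eqref{type}, admissibility and the singular fields are read off directly: a term $a_i\pa_j$ lowers the order by $\nu_j-\nu_i$, and a constant term $\pa_j$ lowers it by $\nu_j$.

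\begin{table}[ht]
\caption{Models on $\cT$. An asterisk marks a non-polynomial case.}\label{tab}
{\small$\begin{array}{l|l|l|c|c|c}
L&\nu_1,\dots,\nu_{13}&\nu(\xi_1),\dots,\nu(\xi_7)&E_6&E_7&E_8\\\hline
A_3{+}A_2&4,3,3,2,2,2,2,1,2,1,1,1,1&2,2,2,1,1,1,1&&\varnothing&2\\
A_4&5,4,3,3,2,2,2,1,1,1,1,1,1&3,2,2,1,1,1,1&2^*&1,3&1,2,3\\
A_4{+}A_1&5,4,3,3,2,2,2,2,1,1,1,1,1&3,2,2,1,1,1,1&\varnothing&1,3&1,3\\
A_4{+}2A_1&5,4,3,3,2,2,2,2,2,1,1,1,1&3,2,2,1,1,1,1&&&1\\
A_5&6,5,4,4,2,3,3,2,1,2,-,1,1&4,2,3,1,2,1,-&\varnothing&&\\
A_5&6,5,3,4,3,2,3,1,2,1,2,1,1&3,3,2,1,1,2,1&&\varnothing&\\
A_5{+}A_1&6,5,3,4,3,2,3,2,2,1,2,1,1&3,3,2,1,1,2,1&&\varnothing&\\
A_6&7,6,5,4,4,3,3,2,3,2,1,2,1&4,3,3,2,2,1,1&&\varnothing&2,4\\
A_6{+}A_1&7,6,5,4,4,3,3,2,3,2,2,2,1&4,3,3,2,2,1,1&&&2\\
D_4&6,4,4,2,3,2,1,2,1,1,1,1,1&3,2,1,2,1,1,1&4^*&4^*&4^*\\
D_4{+}A_1&6,4,4,2,3,2,2,2,1,1,1,1,1&3,2,1,2,1,1,1&&4^*&4^*\\
D_4{+}A_2&6,4,4,3,3,2,2,2,2,2,1,1,1&3,2,2,2,1,1,1&&&4\\
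D_5&8,6,5,4,4,3,2,2,2,1,1,1,1&4,3,2,2,1,1,1&2^*&2,4^*&2,4^*\\
D_5{+}A_1&8,6,5,4,4,3,2,2,2,2,1,1,1&4,3,2,2,1,1,1&&2^*&2,4^*\\
D_5{+}A_2&8,6,5,4,4,3,3,2,2,2,2,1,1&4,3,2,2,1,1,1&&&2^*\\
D_6&10,8,6,6,5,4,4,2,3,2,2,1,1&5,4,3,2,1,2,1&&\varnothing&2,6^*\\
E_6&12,9,8,6,6,5,3,4,3,2,1,2,1&6,4,3,3,2,1,1&&4^*&4^*\\
E_6{+}A_1&12,9,8,6,6,5,3,4,3,2,2,2,1&6,4,3,3,2,1,1&&&4^*\\
E_7&18,14,12,10,9,8,6,6,5,4,2,3,2&9,6,5,4,3,2,1&&&4^*
\end{array}$}
\end{table}

\begin{lm}\label{kernels}
All weightings in Table~\ref{tab} are regular. In the unmarked cases, the reduced fields move at most $r+1$ coordinates. In the marked cases, $\Supp C$ is nonempty and has codimension $\ge3$.
\end{lm}
\begin{proof}
In each case, the nonzero values $\bar\xi_k(0)$ are independent. Let $V$ be their span. In the unmarked cases with $r>0$, the reduced fields are as follows.
\[
\begin{array}{ll}
A_3{+}A_2:&2a_8\pa_3;\\
A_4,\ A_4{+}A_1:&a_5\pa_1+a_9\pa_2,\quad a_5\pa_2+a_9\pa_4,\\
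&\text{and, for $A_4$ in $E_8$, also }a_3\pa_1+a_6\pa_2+2a_8\pa_3+a_{10}\pa_4;\\
A_4{+}2A_1:&a_5\pa_1;\\
A_6,\ A_6{+}A_1:&a_6\pa_2+2a_8\pa_3,\quad\text{and, for $A_6$, also }\bar\xi_4-a_{14}\bar\xi_3=2a_4\pa_2+a_6\pa_3+4a_{11}\pa_7;\\
D_4{+}A_2:&a_2\pa_1+a_6\pa_3.
\end{array}
\]
They are generically independent and move at most $r+1$ coordinates.

In the marked cases, $\Supp C$ contains $0$, and so do all its components, by homogeneity. The singular fields are linear. The tangent cone of $\Supp C$ at $0$ lies in the locus where they are dependent modulo $V$. It is enough to show that this locus has codimension $\ge3$. The space $V$ never involves $\pa_1,\pa_2,\pa_3$. It does not involve $\pa_4$ in $E_7$, nor $\pa_4,\pa_6,\pa_7$ in $E_8$.

If $r=1$, the singular field is
\[
\bar\xi_2=a_3\pa_1+a_6\pa_2+2a_8\pa_3+\cdots\quad\text{or}\quad\bar\xi_4=a_2\pa_1+2a_4\pa_2+a_6\pa_3+\cdots,
\]
and it has rank $\ge3$ modulo $V$.

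If $r=2$ and $L$ is of type $D_5$ or $D_5{+}A_1$, both of these fields occur, and $\bar\xi_4$ also contains $3a_7\pa_4$. So $\bar\xi_2$ has rank $\ge3$, and every $\bar\xi_4+\alpha\bar\xi_2$ has rank $\ge4$.

For $D_6$ in $E_8$, the components of $\alpha\bar\xi_2+\beta\bar\xi_6$ along $\pa_1,\dots,\pa_4,\pa_6,\pa_7$ are the coefficients of $(\alpha+\beta z)(a_3+a_6z+2a_8y+a_{10}z^2)$. So every nonzero member of this pencil has rank $\ge4$.

In all three situations, the union of the kernels has codimension $\ge3$.
\end{proof}

\begin{lm}\label{models}
All weightings in Table~\ref{tab} are models.
\end{lm}
\begin{proof}
1) Consider the following weights of $(x,y,z)$ and numbers $h$:
{\small\[
\begin{array}{c|cccccccc}
L&A_4&A_5\subset E_6&A_5\subset E_7&D_4&D_5&D_6&E_6&E_7\\\hline
(x,y,z)&(3,2,1)&(4,2,1)&(3,3,1)&(3,2,2)&(4,3,2)&(5,4,2)&(6,4,3)&(9,6,4)\\
h&5&6&6&6&8&10&12&18
\end{array}
\]}%
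In these rows, $\nu_i=\max(1,h-\operatorname{wt}\mathsf m_i)$, and $f$ has weight $\ge h$. Let $\tilde F$ be $F$ plus a general constant combination of the available $\mathsf m_i$ of weight $h$. Then $f_0$ is a simple singularity of the stated type, and Lemma~\ref{sing}(a) applies.

In $E_7$ there are two classes of type $A_5$. Here we may take $\tilde F=F+y^2-3y^2z$. Then the surface $f_1=0$ has another singular point, $(0,1,1)$. So this $A_5$ is the one contained in a Levi subgroup of type $A_5{+}A_1$. All other types in this section determine the class of $L$.

2) For $A_6$, put $u=z^2+y+a_8$ and $v=yz+x$, and give $(u,v,z)$ the weights $(3,4,1)$. Then $x^2+y^3+a_8y^2=v(v-2yz)+y^2u$ has weight $\ge7$. Set
\[
\tilde F=x^2+y^3+a_8y^2+uv+\varepsilon zu^2+\textstyle\sum_{i\ne8}a_i\tilde{\mathsf m}_i ,
\]
where $\varepsilon=0$ for $E_7$ and $\varepsilon=1$ for $E_8$, and where the $\tilde{\mathsf m}_i$, $i\ne8$, are
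\[
1,\ z,\ y,\ u,\ x,\ v,\ zu,\ xz,\ yu,\ u^2,\ xy,\ yv,\ xu,\ yzu .
\]
Each $\tilde{\mathsf m}_i$ has weight $\ge7-\nu_i$, and $f_0=(u+2z^3)v+z^4u+\varepsilon zu^2$ is of type $A_6$. So Lemma~\ref{sing}(a) applies. The row $A_3{+}A_2$ is obtained from the row $A_6$ by $\nu\mapsto\lceil\nu/2\rceil$, so Lemma~\ref{sing}(b) applies to the same $\tilde F$.

3) Each remaining row is a truncation of the row of its first component. Except for $A_4{+}2A_1$, take $\kappa=\kappa_J$, with $(J;\kappa_J)$ as follows:
{\small\[
\begin{array}{c|cccccccc}
&A_4{+}A_1&A_5{+}A_1&A_6{+}A_1&D_4{+}A_1&D_4{+}A_2&D_5{+}A_1&D_5{+}A_2&E_6{+}A_1\\\hline
E_6&(3;3)&&&&&&&\\
E_7&(3,7;5)&(3;4)&&(1,6;5)&&(6;3)&&\\
E_8&(1,2,7;9)&&(3;5)&(1,6,8;9)&(1,6;7)&(1,7;6)&(6;5)&(7;4)
\end{array}
\]}%
For $A_4{+}2A_1$ we have $J=\{1,4\}$ and $\kappa_J=9$, but we use $\kappa=8$. The coordinates that must vanish on $\cN'$ have order $1$ and degree $10$ or $9$. Degree $10$ is covered by \eqref{level}. An invariant of order $1$ and degree $9$ on $\cN'$ involves only the part of level one. This part has three summands, with lowest roots $\alpha_1$, $\alpha_4$ and the affine simple root. By $T$-invariance, the invariant has degrees $2$, $6$ and $1$ in them. As $SL_5$-modules, the summands are trivial, $(\bbk^5)^{\oplus4}$, and $(\bbk^5)^*$. The $SL_5$-invariants of four vectors and one covector are generated by the pairings, so none has bi-degree $(6,1)$. Hence Proposition~\ref{trunc} applies.
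\end{proof}

\subsection{The last four cases}\label{5c}
These are the second $A_5$ in $E_7$, and $A_5$, $A_5{+}A_1$, $D_7$ in $E_8$. We expand the semiuniversal family in powers of an auxiliary polynomial $q=z^2+q_1z+q_2$:
\[
F=x^2+y^3+y(qp+p')+q^2\ell+qw+w' .
\]
Here $p,p',\ell,w,w'$ have degree $\le1$ in $z$, and we write $p=p_1z+p_0$, and so on. For $E_8$ we require $\ell=z-2q_1$. For $E_7$ we require that $p=z-q_1$ and that $\ell$ is a constant. The free coefficients are coordinates on $X=\ce\times\{(q_1,q_2)\}$.

This is a frame with two fields. They change $q$ by $\epsilon=z$ and $\epsilon=1$, respectively, and keep $F$ fixed. Writing $[\,\cdot\,]$ for the remainder modulo $q$, they act by
\[
\delta q=\epsilon,\quad\delta p=-\epsilon_1p_1,\quad\delta p'=-[\epsilon p],\quad\delta w=-2[\epsilon\ell]-\epsilon_1w_1,\quad\delta w'=-[\epsilon w].
\]
Take the following weightings, where each pair begins with the coefficient of $z$:
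\[
\begin{array}{c|c|c|c|c|c|c|c}
\g&L&q&\ell\text{ or }p&w&p'&w'&\text{fields}\\\hline
E_7&A_5&1,2&1&2,3&3,4&5,6&2,3\\
E_8&A_5&1,2&1,1&2,3&3,4&5,6&2,3\\
E_8&A_5{+}A_1&1,2&1,2&2,3&3,4&5,6&2,3\\
E_8&D_7&2,4&1,3&5,7&6,8&10,12&3,5
\end{array}
\]
They are admissible and satisfy \eqref{type}.

\begin{lm}\label{last}
These four weightings are models. The algebra $\cS(\q)^Q$ is polynomial in the first three cases. In the last case, $\Supp C$ has codimension $3$.
\end{lm}
\begin{proof}
In the first three cases, the fields $\bar\xi$ move only $p'$ and $w'$:
\[
\delta p'=-[\epsilon\bar p],\qquad\delta w'=-[\epsilon w],
\]
where $\bar p=p$, $p_0$, $0$, respectively. They are generically independent. If $\bar p=0$, their kernel is generated by the coordinates other than those of $w'$. In the first two cases, $\bar p$ and $w$ generate the unit ideal modulo $q$, outside a subset of codimension $2$ in the space of the unmoved coordinates. There the Koszul complex of $(\bar p,w)$ is exact, so $(p',w')\mapsto[\bar pw'-wp']$ is the quotient map for these translations. By normality, the kernel is freely generated by the unmoved coordinates and the two coefficients of $[\bar pw'-wp']$.

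For $D_7$, the fields $\bar\xi$ are given by $\delta p'=-[\epsilon p]$, $\delta w=-2[\epsilon\ell]$, $\delta w'=-[\epsilon w]$. They are dependent exactly where $q,p,\ell,w$ have a common root. This locus is $q(2q_1)=p(2q_1)=w(2q_1)=0$, which has codimension $3$.

To obtain $\tilde F$, replace $q$ in $F$ with $u=q+y$. For $A_5$, also replace $\ell$ with $\ell+1$. Give $(x,u,z)$ the weights $(3,3,1)$ for $A_5$ and $(6,5,2)$ for $D_7$. Then $y=u-q$ has weight $2$ or $4$, and $\tilde F$ has weight $\ge6$ or $\ge12$. In the first, second and fourth rows, $f_0$ equals
\[
x^2+u^2-z^3u-z^6,\qquad x^2+u^2-z^6,\qquad x^2+zu^2-z^6 .
\]
So Lemma~\ref{sing}(a) applies. The third row is the truncation of the second, with $J=\{3,8\}$ and $\kappa_J=7$.

Finally, in $E_7$ the elements of order one in $\bbk[\Sigma]$ have degrees $2,4$ here, and degrees $2,6$ for the row $A_5$ of Table~\ref{tab}. So the two models belong to the two different classes of type $A_5$.
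\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion is Theorem~\ref{exist}, and the case $\p=\g$ is Chevalley's theorem. The classical types are covered by Theorems~\ref{ABC} and~\ref{D}, and $F_4$ and $G_2$ by Corollary~\ref{small}. In type $E$, Sections~\ref{5a}, \ref{5b} and~\ref{5c} treat $0+5+0$ classes in $E_6$, $2+12+1$ in $E_7$, and $6+16+3$ in $E_8$. These are all the classes left by Corollary~\ref{small}. Now apply Propositions~\ref{pos} and~\ref{neg}(i) to Lemmas~\ref{kernels}--\ref{last}.
\end{proof}

\section{Highest components and centralisers}\label{s6}

\noindent
We return to the hypotheses of the main theorem of \cite{PY}. It is shown there that the $\cF_i^\bullet$ are algebraically independent if and only if the ${}^e\cF_i$ are.

\begin{cor}
If\/ ${}^e\cF_1,\dots,{}^e\cF_l$ are algebraically independent for some choice of basic invariants, then $\cS(\q)^Q$ is a polynomial algebra.
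\end{cor}
\begin{proof}
In every non-polynomial case we have found a component of $\Supp C$ of codimension $\ge2$. This is excluded by Proposition~\ref{neg}(ii).
\end{proof}

\begin{prop}
For every $P$, restriction to $e+\p_-\subset\q^*$ is an isomorphism $\cS(\q)^Q\to\cS(\g_e)^{P_e}$. Hence the Main Theorem also decides when $\cS(\g_e)^{P_e}$ is polynomial.
\end{prop}
\begin{proof}
The restriction is injective because $P{\cdot}e$ is dense in $\n$. The abelian normal subgroup of $Q$ acts on $\{x\}\times\p^*$ by translations along the image of $[\g,x]$. For a Richardson element $x$, this image is the annihilator of $\g_x\subset\p$. So the $Q$-invariants of $\p$-degree $j$ are the $P$-equivariant morphisms $\n\to\cS^j(\p)$ whose value at $e$ lies in $\cS^j(\g_e)$.

An element of $\cS^j(\g_e)^{P_e}$ defines a $G$-equivariant morphism $G/P_e\to\cS^j(\g)$. The variety $G/P_e$ is a finite cover of $G{\cdot}e$, and the boundary of this orbit has codimension $\ge2$. Regular functions on $G/P_e$ are therefore integral over $\bbk[\overline{G{\cdot}e}]$. Hence they extend to the smooth variety $G\times_P\n$, which contains $G/P_e$ as an open subset and maps to $\overline{G{\cdot}e}$. Restrict the extended morphism to $\n$. By density, it takes values in $\cS^j(\p)$, and it is the required invariant.
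\end{proof}

\end{document}
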